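\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amscd}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\OO{{\mathcal O}}
\def\Hom{{\rm Hom}}
\def\cHom{{\mathcal H}om}
\def\cExt{{\mathcal E}xt}
\def\cTor{{\mathcal T}or}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{On tilting objects for smooth toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth toric weak Fano threefold has a tilting
object, and is therefore derived equivalent to a finite-dimensional
algebra. The same holds for toric threefolds that are weak Fano over a
curve or a surface, and for Gorenstein toric Deligne-Mumford stacks of
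these types. The proof carries a tilting sheaf through arbitrarily long
sequences of blowups and flops.
\end{abstract}

\maketitle

\section{Introduction}
This paper constructs tilting objects on a large class of smooth
projective toric threefolds over $\CC$. An object $T$ of the bounded
derived category $D^b(X)$ of coherent sheaves is \emph{tilting} if it
generates $D^b(X)$ and $\Hom(T,T[i])=0$ for $i\neq 0$. Such an object
identifies $D^b(X)$ with the derived category of the finite-dimensional
algebra ${\rm End}(T)$.

Borisov and Horja \cite{BH} computed the $K$-theory of a smooth toric
Deligne-Mumford stack and showed that line bundles generate its derived
category. In the projective case Kawamata \cite{Ka3} found a full
exceptional collection. One would like a generator without higher
extensions. King \cite{Ki} conjectured that on a smooth complete toric
variety some sum of line bundles is tilting. This holds for toric Fano
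threefolds and fourfolds \cite{Ue,PN} and for toric del Pezzo stacks
\cite{BHu}, but it fails for surfaces \cite{HP1} and for Fano varieties of
large dimension \cite{Ef}. It is not known whether every smooth projective
toric variety has a tilting object of any kind. Surfaces have tilting
bundles by \cite{HP2}. Bakhtary \cite{Ba} has recently shown that a blowup
has a tilting bundle if the ambient variety and the center do. His
Conjecture 8.3 predicts a tilting bundle on every smooth projective toric
threefold.

Our result needs a weak positivity condition on the anticanonical class.
Let $f:X\to B$ be a surjective toric morphism from a smooth projective toric
threefold to a projective toric variety. We call $f$ \emph{movable} if there
is a line bundle $H$ on $B$ such that the restriction map
$$
H^0(X,\omega_X^{-1}\otimes f^*H)\to H^0(D,(\omega_X^{-1}\otimes f^*H)|_D)
$$
is nonzero for every toric prime divisor $D$ that $f$ maps to a point. We call
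$f$ \emph{strictly movable} if $H$ can be chosen so that all these maps have
rank at least two. If $-K_X$ is nef over $B$, then $f$ is movable. Toric
blowups of smooth threefolds are strictly movable, and so is every $f$
that maps no divisor to a point.

\smallskip

\noindent
{\bf Theorem \ref{main}}.
Let
$$
X=X_m\stackrel{f_m}\longrightarrow X_{m-1}\longrightarrow\cdots
\longrightarrow X_1\stackrel{f_1}\longrightarrow X_0
$$
be surjective toric morphisms of projective toric varieties, where
$X_1,\ldots,X_m$ are smooth threefolds and $f_2,\ldots,f_m$ are birational.
Suppose that either $\dim X_0\leq 2$, or $f_1$ is birational and $X_0$ is
smooth and has a tilting bundle. Suppose that $f_1,\ldots,f_{m-1}$ are
strictly movable.
\begin{itemize}
\item If $f_m$ is movable, then $X$ has a tilting object.
\item If $f_m$ is strictly movable, then $X$ has a tilting sheaf of
projective dimension at most one.
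\end{itemize}

\smallskip

Already the case $m=1$ covers all smooth projective toric threefolds whose
anticanonical system has no fixed components. Among them are the weak Fano
threefolds, that is, the projective toric crepant resolutions attached to the
$4319$ reflexive polytopes of \cite{KS}. It also covers all toric fibrations
with relatively nef anticanonical class and all equidimensional toric
fibrations over surfaces. We do not settle the question for all toric
threefolds, and our tilting objects need not be vector bundles.

The threefolds above can be built from threefolds with tilting bundles by
blowups and flops. A flop preserves the derived category, but it may turn a
bundle into a complex, and the known construction for blowups needs a
bundle as its input. The difficulty is to keep the complex under control
when the two operations alternate many times. Our main observation is that
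the obstruction at a flop, multiplied by an anticanonical section, gives a
nonzero endomorphism of the tilting object that vanishes at the generic
point. We arrange that no such endomorphism exists. The use of
anticanonical divisors to study rigid objects goes back to work on del
Pezzo surfaces, see \cite{KO}.

Section \ref{sec2} collects facts about terminal toric threefolds, and
Section \ref{sec3} uses them to produce the sequences of blowups and flops.
Sections \ref{sec4} and \ref{sec5} carry tilting objects across a blowup
and across a flop. The main theorem is proved in Section \ref{sec6} and
applied to stacks in Section \ref{sec7}.

Two of our tools are close to earlier work. The birational case of the
factorization in Section \ref{sec3} is a theorem of Xie \cite{Xi}. We also
need the case of a fibration, so we give a proof of both. It uses Danilov's
resolution \cite{Da} and the two-ray game of Chen and Hacon \cite{CH};
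compare also \cite{Ch}. The construction in Section \ref{sec4} is the gluing
of Liu, Vit\'oria and Yang \cite{LVY}, in the form in which \cite{Ba} applies
it to bundles.

\section{Review of terminal toric threefolds}\label{sec2}
We refer to \cite{CLS,Re} for toric Mori theory. In this section and the
next, a \emph{terminal threefold} is a projective simplicial toric
threefold with terminal singularities. Thus the simplex spanned by the
origin and the primitive generators of any cone has no lattice points
besides its vertices. In particular, two-dimensional cones are smooth. The
\emph{index} of a maximal cone, or of its fixed point, is the index of the
sublattice spanned by its generators.

Let $C$ be the toric curve of a cone $\langle y_1,y_2\rangle$. Let
$\langle x,y_1,y_2\rangle$ and $\langle x',y_1,y_2\rangle$ be the adjacent
cones, with indices $r$ and $r'$. There are integers $c_1,c_2$ such that
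\begin{equation}\label{wall}
r'x+rx'+c_1y_1+c_2y_2=0,
\qquad
-K\cdot C=\frac{r+r'+c_1+c_2}{rr'}.
\end{equation}
Suppose that $C$ spans an extremal ray. Its contraction is of fiber type,
divisorial or small according to whether none, one or both of the $c_i$ are
negative. In the small case $C$ is the only contracted curve. In the case
of fiber type, if the threefold is smooth, then it is the projectivization
of a sum of line bundles on a smooth projective toric variety of dimension
at most two. We refer to this simply as a \emph{projective bundle}.

By a \emph{flop} we always mean the following operation. We have $r=r'=1$
and $x+x'=y_1+y_2$, and the wall $\langle y_1,y_2\rangle$ is replaced by
$\langle x,x'\rangle$. The curve $C$ then has normal bundle
$\OO(-1)^{\oplus 2}$.

\begin{lemma}\label{trivial}
Let $C$ span an extremal ray of a terminal threefold. If the contraction
is small and $K\cdot C=0$, then $r=r'=1$ and $x+x'=y_1+y_2$.
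\end{lemma}

\begin{proof}
By \eqref{wall}, the points $x,y_1,x',y_2$ are the vertices of a plane convex
quadrilateral. It has no other lattice points, so it is a unit square in
suitable coordinates on its plane. Let $h$ be the lattice distance from
this plane to the origin. At distance $h-1$, the pyramid over the square has a
section which is a product of two intervals of length $(h-1)/h$ with
endpoints in $\frac1h\ZZ$. This section contains a lattice point, so
terminality forces $h=1$.
\end{proof}

Let $\langle x_1,x_2,x_3\rangle$ be a cone of index $r>1$ of a terminal
threefold. By the terminal lemma \cite{MS}, after reordering, the lattice is
generated by the $x_i$ and
$$
p=\frac 1r\big(x_1+ax_2+(r-a)x_3\big),\qquad 0<a<r,\quad \gcd(a,r)=1.
$$
The point $p$ is the only lattice point of the cone whose coordinates add
up to $1+1/r$. The star subdivision at $p$ is called the \emph{Kawamata
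blowup}. It is terminal, its new cones have indices $1$, $a$ and $r-a$, and
its exceptional divisor has discrepancy $1/r$. Formula \eqref{wall} shows
that a toric curve $C$ in this divisor, with fixed points of indices
$r_1$ and $r_2$, satisfies
\begin{equation}\label{kawdeg}
-K\cdot C=\frac 1{r_1r_2}.
\end{equation}

\begin{theorem}\label{kawamata}(\cite{Ka1})
Let $X\to W$ be a $K$-negative extremal divisorial contraction of terminal
threefolds. If the image of the exceptional divisor contains a singular
point of $W$, then $X$ is the Kawamata blowup of that point.
\end{theorem}

\begin{definition}
For a complete simplicial toric threefold $X$, let $\delta(X)$ be the sum of
$r-1$ over the indices $r$ of the maximal cones. Let $\nu(X)$ be the number
of rays plus $\delta(X)$.
\end{definition}

A Kawamata blowup lowers $\delta$ by one and preserves $\nu$. Iterated
Kawamata blowups of a terminal threefold $X$ therefore end with a smooth
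projective threefold $X^\natural$, which does not depend on their order.
This is Danilov's resolution \cite{Da}. It changes only the interiors of the
singular cones. Consequently, a blowup or a flop in the smooth locus of $X$
induces the same operation on $X^\natural$.

\section{Factorization into blowups and flops}\label{sec3}
We fix a projective toric variety $B$. In this section every threefold comes
with a surjective toric morphism to $B$, and all maps commute with these
morphisms.

\begin{definition}
A \emph{chain over $B$} is a sequence $Y_0,\ldots,Y_l$ of smooth projective
toric threefolds in which $Y_j$ is obtained from $Y_{j-1}$ by blowing up a
fixed point or a toric curve, or by flopping a curve that maps to a point of
$B$. We write $Y_l\geq Y_0$ if there is such a chain.
\end{definition}

An extremal ray of a terminal threefold will be called \emph{essential} if it
is $K$-negative, its curves map to points of $B$, and its contraction is
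not a Kawamata blowup.

\begin{proposition}\label{step}
Let $X$ be a terminal threefold with an essential ray $R$. Then there is a
terminal threefold $X'$ with $X^\natural\geq X'^\natural$ such that either
$\nu(X')<\nu(X)$, or $X'$ is a projective bundle whose fibers map to points of
$B$.
\end{proposition}

\begin{proof}
We use induction on $\delta(X)$. Let $X\to W$ be the contraction of $R$.

If it is divisorial, its center lies in the smooth locus of $W$ by Theorem
\ref{kawamata}. So $X$ is the star subdivision of a smooth cone at a vector
$\sum a_ix_i$ with positive integers $a_i$. If this cone is two-dimensional,
then $a_1=a_2=1$, because the two-dimensional cones of $X$ are smooth. If it is
three-dimensional, the new cones have indices $a_1,a_2,a_3$.

\emph{Case 1: no toric curve of $R$ meets a singular point.}
By \eqref{wall} the contraction is not small. If it is divisorial, it is an
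ordinary blowup in the smooth locus of $W$, and we take $X'=W$. If it is of
fiber type, every fixed point lies on a toric curve of $R$. Then $X$ is
smooth and we take $X'=X$.

In the remaining cases, we pick a point $z$ of the largest index $r>1$ among
the fixed points on the toric curves of $R$. Let $Y$ be the Kawamata blowup of
$z$, with exceptional divisor $E$. Then $Y^\natural=X^\natural$,
$\nu(Y)=\nu(X)$ and $\delta(Y)<\delta(X)$. The cone of curves of $Y$ over $W$
has two rays. One ray $R_1$ contains the curves in $E$. The other ray $R_2$ is
spanned by the strict transform $\tilde C$ of a toric curve $C$ of $R$. If
$z\notin C$, then $K_Y\cdot\tilde C=K_X\cdot C$. If $z\in C$, then
\begin{equation}\label{degree}
K_Y\cdot \tilde C=K_X\cdot C+\frac 1{r\alpha},
\end{equation}
where $\alpha$ is the index of the point $E\cap\tilde C$.

\emph{Case 2: the contraction of $R$ is not small.}
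Every toric curve $C'$ of $R$, with fixed points of indices $r_1$ and $r_2$,
satisfies
\begin{equation}\label{large}
-K_X\cdot C'\geq \frac1{r_1}+\frac 1{r_2}.
\end{equation}
Indeed, $c_1+c_2\geq 0$ in \eqref{wall}. This is clear for fiber type,
and for the subdivision of a smooth three-dimensional cone $c_1+c_2$ is one of
the numbers $a_i-1$. By \eqref{degree} and \eqref{large}, the ray $R_2$ is
$K$-negative.

Suppose that the contraction of $R_2$ is a Kawamata blowup with exceptional
divisor $E'$. A curve in $E\cap E'$ would lie in both $R_1$ and $R_2$, so $E$
and $E'$ are disjoint. A toric curve in $E'$ then satisfies both
\eqref{kawdeg} and \eqref{large}, which is impossible. So $R_2$ is essential,
and the induction hypothesis applies to $Y$.

\emph{Case 3: the contraction of $R$ is small.}
Now $C$ is the only curve of $R$. Its fixed points have indices $r\geq r'$, and
the contraction of $R_2$ is small. By \eqref{wall} and \eqref{degree},
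$$
K_Y\cdot\tilde C\in\frac 1{r'\alpha}\ZZ,\qquad
K_Y\cdot\tilde C<\frac 1{r\alpha}\leq\frac 1{r'\alpha}.
$$
Hence $K_Y\cdot\tilde C\leq 0$. If it is negative, then $R_2$ is essential and
we are done by induction.

Otherwise Lemma \ref{trivial} applies to $\tilde C$. Let $Y'$ be its flop. It
is a terminal threefold with $Y^\natural\geq Y'^\natural$ and with the same
$\delta$ and $\nu$ as $Y$. The class $-K_Y$ is zero on $R_2$ and positive on
$R_1$. So both $-K_Y$ and $-K_{Y'}$ are pulled back from a class on the
contraction of $R_2$ which is ample over $W$. It follows that the ray $R_3$ of
$Y'$ over $W$ that does not contain the flopped curve is $K$-negative. By
induction it suffices to show that $R_3$ is essential.

Suppose that its contraction $Y'\to X''$ is a Kawamata blowup. It must contract
the transform of $E$, which is the only exceptional divisor over $W$. The fan of
$W$ has one nonsimplicial cone, with four rays, so $X''$ is either $X$ or its
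flip $X^+$. In the first case $Y'=Y$, which is false. In the second case
$\nu(X^+)=\nu(Y')=\nu(X)$. However, in the notation of \eqref{wall} for $C$,
the two new cones of $X^+$ have indices $-c_1$ and $-c_2$, and
$-c_1-c_2<r+r'$. Thus $\nu(X^+)<\nu(X)$, a contradiction.
\end{proof}

\begin{theorem}\label{chain}
Let $f:X\to B$ be a surjective toric morphism from a smooth projective toric
threefold.
\begin{itemize}
\item If $\dim B\leq 2$, then $X\geq Y_0$ for a projective bundle $Y_0$ whose
fibers map to points of $B$.
\item If $f$ is birational and $B$ is smooth, then $X\geq B$.
\end{itemize}
\end{theorem}

\begin{proof}
Among the terminal threefolds $X'$ with $X\geq X'^\natural$, consider those with
the smallest $\nu$, and among these pick one with the fewest rays. It is not a
Kawamata blowup of another terminal threefold over $B$. So each of its
$K$-negative extremal rays over $B$ is essential. By Proposition \ref{step},
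either $K_{X'}$ is nef over $B$, or $X\geq Y_0$ for a projective bundle
$Y_0$ whose fibers map to points of $B$.

If $\dim B\leq 2$, some complete curve that meets the torus of $X'$ maps to a
point. It also meets the toric boundary, so it is $K$-negative, and the second
alternative holds. If $f$ is birational, the first alternative holds. When $B$
is smooth, all discrepancies over $B$ are positive. The negativity lemma then
shows that $X'\to B$ has no exceptional divisors, so $X'=B$.
\end{proof}

\section{Tilting objects and blowups}\label{sec4}
Here $Y$ is any smooth projective threefold, with canonical bundle $\omega$.
We write $\Hom^i(F,G)$ for $\Hom(F,G[i])$ and $\langle T\rangle$ for the thick
subcategory generated by $T$. An object $T$ is \emph{pretilting} if
$\Hom^i(T,T)=0$ for $i\neq 0$. In that case $\langle T\rangle$ is equivalent to
the homotopy category of bounded complexes of summands of finite sums of
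copies of $T$, see \cite{Ke}.

\begin{definition}\label{adapted}
Let $U\subseteq Y$ be a nonempty open set and let $Z$ be a closed set disjoint
from $U$. A pretilting object $T$ is \emph{adapted to $(U,Z)$} if the
following conditions hold.
\begin{enumerate}
\item[(A1)] On $Y-Z$ the object $T$ is a sheaf whose stalks have projective
dimension at most one.
\item[(A2)] An endomorphism of $T$ that vanishes at the generic point of $Y$ is
zero.
\item[(A3)] $\Hom(T|_U,(T\otimes\omega)|_U)=0$.
\end{enumerate}
\end{definition}

\begin{remark}
The sheaf in (A1) may have torsion along divisors, so (A2) is not automatic
even when $Z$ is empty. Such torsion appears when one blows up a point where
$T$ is not locally free. Condition (A1) is preserved by derived pullback
under a birational morphism of smooth varieties, because an injective map of
free modules stays injective.
\end{remark}

\begin{lemma}\label{glue}
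Let $T$ be pretilting and adapted to $(U,Z)$. Let $G$ be a vector bundle on a
smooth divisor $E$ disjoint from $Z$. Suppose that $G$ is pretilting as a sheaf
on $Y$ and that $\Hom^*(G,T)=0$. Suppose that there is a triangle
$$
P\to G\to L
$$
with $P\in\langle T\rangle$ and $\Hom^*(T,L)=0$, such that the cohomology
sheaves of $L$ are supported on $E$ and lie in degrees $\leq -2$. Then there is
an object $V$ such that $T\oplus V$ is pretilting, is adapted to $(U,Z)$, and
generates $\langle T\oplus G\rangle$.
\end{lemma}

\begin{proof}
Write $P$ as a complex with terms $P^k$ that are summands of sums of copies of
$T$. Its brutal truncations give a triangle $P^{\geq 0}\to P\to P^{\leq -1}$.
Define $V[1]$ as the cone of the composition $P^{\geq0}\to P\to G$. The
definition and the octahedral axiom give triangles
\begin{equation}\label{tri}
G[-1]\to V\to P^{\geq 0},\qquad P^{\leq -1}[-1]\to V\to L[-1].
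\end{equation}
The first shows that $\langle T\oplus V\rangle=\langle T\oplus G\rangle$. We
also get maps
$$
\alpha:P^{-1}\to V,\qquad \beta:V\to P^0.
$$
The cone of $\alpha$ is an iterated extension of $L[-1]$ and of summands of
$T[k]$ with $k\geq 1$. The cone of $\beta$, shifted by $[-1]$, is an iterated
extension of $G[-1]$ and of summands of $T[-k]$ with $k\geq 1$.

We first work on $Y-Z$. The description of $\alpha$ shows that $V$ has no
cohomology sheaves in positive degrees. The description of $\beta$ shows that it
has none in negative degrees. Moreover, $\alpha$ is a surjection and $\beta$ is
an injection of sheaves. The derived fibers of $G$ and of $T$ lie in degrees
$-1$ and $0$. By the first triangle in \eqref{tri}, those of $V$ lie in degrees
$\geq -1$. This proves (A1). Condition (A3) follows from the same condition for
$T$, since on $U$ the sheaf $V$ is a quotient of $P^{-1}$ and a subsheaf of
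$P^0$.

Next we treat positive degrees. By \eqref{tri},
$$
\Hom^i(V,T)=\Hom^i(P^{\geq 0},T),\qquad
\Hom^i(T,V)=\Hom^i(T,P^{\leq -1}[-1]),
$$
and both groups vanish for $i>0$. The first vanishing implies that
$\Hom^i(V,P^{\leq -1}[-1])=0$ for $i>0$. We also have
$$
\Hom^i(V,L[-1])=\Hom^i(G,L)=\Hom^i(G,G).
$$
The second triangle now gives $\Hom^i(V,V)=0$ for $i>0$.

Finally, let $i\leq 0$. Morphisms to or from an object supported on $E$ can be
computed on $Y-Z$, where $T$ and $V$ are sheaves. Hence $\Hom^i(L[-1],T)=0$, and
composition with $\alpha$ is an injection
\begin{equation}\label{inj1}
\Hom^i(V,T)\hookrightarrow\Hom^i(P^{-1},T).
\end{equation}
In particular $\Hom^{<0}(V,T)=0$. For $F=T$ and for $F=V$ we now have
$\Hom^i(F,G[-1])=0$ and $\Hom^i(F,T[-k])=0$ for $k\geq 1$. So composition with
$\beta$ is an injection
\begin{equation}\label{inj2}
\Hom^i(F,V)\hookrightarrow\Hom^i(F,P^0).
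\end{equation}
For $i<0$ these injections show that $T\oplus V$ is pretilting. For $i=0$ they
send morphisms that vanish at the generic point to morphisms with the same
property. So (A2) for $T\oplus V$ follows from (A2) for $T$.
\end{proof}

\begin{proposition}\label{blowup}
Let $T$ be a tilting object on $Y$ adapted to $(U,Z)$. Let $\pi:Y'\to Y$ be the
blowup of a point or of a smooth rational curve disjoint from $Z$. Then $Y'$ has
a tilting object adapted to $(\pi^{-1}U,\pi^{-1}Z)$.
\end{proposition}

\begin{proof}
The object $L\pi^*T$ is pretilting and satisfies (A1) and (A2), since $L\pi^*$
is fully faithful. It satisfies (A3) because $R\pi_*\omega_{Y'}=\omega_Y$. Let
$E$ be the exceptional divisor. We use Orlov's decomposition \cite{Or}, with the
components supported on $E$ moved to the right by the Serre functor.

If the center is a curve, let $G$ be the pullback to $E$ of
$\OO_{\PP^1}\oplus\OO_{\PP^1}(1)$. If it is a point, let $G=\OO_E$. In both
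cases $G$ is pretilting and $\Hom^*(G,L\pi^*T)=0$. The counit
$L\pi^*R\pi_*G\to G$ is an isomorphism on the top cohomology sheaf, which is in
degree zero. Its cone $L$ is therefore supported on $E$, lies in degrees
$\leq-2$, and has $R\pi_*L=0$. So Lemma \ref{glue} applies. For a curve the
resulting object $T_1$ generates $D^b(Y')$, and we are done.

For a point, $D^b(Y')$ is generated by $T_1$ and the exceptional sheaf
$G'=\OO_E(-E)$, and $\Hom^*(G',T_1)=0$. The right orthogonal of
$\langle T_1\rangle$ is generated by $G'\otimes\omega_{Y'}$. The projection $L'$
of $G'$ to this orthogonal satisfies $\Hom^*(G',L')=\CC$, so Serre duality gives
$L'=G'\otimes\omega_{Y'}[3]$. A second application of Lemma \ref{glue} finishes
the proof.
\end{proof}

\section{Tilting objects and flops}\label{sec5}
Throughout this section $f:Y\to B$ is a surjective toric morphism from a smooth
projective toric threefold to a projective toric variety, and $\Gamma$ is the
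finite set of torus fixed points of $B$. We fix a tilting object $T$ adapted to
$(U,Z)$, and we assume that
\begin{equation}\label{Ucond}
\text{\emph{$U$ is torus invariant and contains $f^{-1}(B-\Gamma)$.}}
\end{equation}

\begin{lemma}\label{twist}
Let $H$ be a line bundle on $B$. If $\psi:T\to T\otimes f^*H$ vanishes on $U$,
then $\psi=0$.
\end{lemma}

\begin{proof}
If $B$ is a point, this is (A2). Otherwise consider
${\mathcal K}=Rf_*R\cHom(T,T)$. Since $T$ is a sheaf on $U$, the cohomology
sheaves ${\mathcal H}^i({\mathcal K})$ with $i<0$ are supported on $\Gamma$. The
lowest nonzero one would contribute to $\Hom^{<0}(T,T)$, so they all vanish.
Therefore
$$
\Hom(T,T\otimes f^*H)=H^0(B,{\mathcal H}^0({\mathcal K})\otimes H),
$$
and likewise over any open subset of $B$. The section that corresponds to $\psi$
is supported on $\Gamma$. If it is nonzero, then ${\mathcal H}^0({\mathcal K})$
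has a nonzero section supported at one point. This is a nonzero endomorphism of
$T$ that vanishes on $f^{-1}(B-\Gamma)$, contrary to (A2).
\end{proof}

Let $C$ be a toric curve with normal bundle $\OO(-1)^{\oplus 2}$ which is
disjoint from $U$. The next lemma is the heart of the paper.

\begin{lemma}\label{key}
Suppose that $C$ is disjoint from $Z$. Suppose that some section $s$ of
$\omega^{-1}\otimes f^*H$ vanishes on $C$, but does not vanish identically on
any toric prime divisor that $f$ maps to a point. If there is a surjection
$T\to\OO_C(-1)$ near $C$, then $\Hom^2(T,\OO_C(-1))=0$.
\end{lemma}

\begin{proof}
Suppose not. Serre duality gives a nonzero class
$$
e\in\Hom^1(\OO_C(-1),T\otimes\omega).
$$
Let $F$ be the tensor product of $T$ with any line bundle. Since $C$ is smooth
of codimension two, $\cExt^k(\OO_C(-1),F)$ is locally isomorphic to
$\cTor_{2-k}(T,\OO_C)$. By (A1) this sheaf is zero for $k=0$. For $k=1$ it
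locally embeds into a free $\OO_C$-module. Thus $\Hom^1(\OO_C(-1),F)$ is the
space of sections of a torsion-free $\OO_C$-module. This has two consequences.
First, $e$ is nonzero at the generic point $\xi$ of $C$. Second, the
composition of $e$ with $s:T\otimes\omega\to T\otimes f^*H$ is zero, because
$s$ vanishes on $C$.

Consider the triangle
$$
T\otimes\omega\to T'\to\OO_C(-1)\stackrel e\longrightarrow T\otimes\omega[1].
$$
By the second consequence, $s$ extends to a morphism $s':T'\to T\otimes f^*H$.
The group $\Hom^1(T,T\otimes\omega)$ is dual to $\Hom^2(T,T)=0$, so the
surjection $T\to\OO_C(-1)$ lifts to $\chi:T\to T'$. On $U$ we have
$T'=T\otimes\omega$, so $\chi$ vanishes on $U$ by (A3). Lemma \ref{twist} now
gives
\begin{equation}\label{zero}
s'\circ\chi=0.
\end{equation}

We localize at $\xi$, where all the objects are modules over a regular local
ring of dimension two. The module $T'_\xi$ is a nonsplit extension of the
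residue field by a module of positive depth. Hence it has positive depth. The
image $I$ of $\chi_\xi$ is nonzero, because it surjects onto the residue field.
An associated prime of $I$ is not the maximal ideal, by the depth. It is not the
zero ideal, since $\chi$ vanishes on $U$. So it is the generic point of a prime
divisor $D\subseteq Y-U$. By \eqref{Ucond}, the divisor $D$ is toric and maps to
a point. Then $s'$ is an isomorphism at the generic point of $D$, where $I$ is
nonzero. This contradicts \eqref{zero}.
\end{proof}

Let $Y^+$ be the flop of $C$, which we assume to be projective, and let $C^+$ be
the flopped curve. We identify $Y-C$ with $Y^+-C^+$.

\begin{proposition}\label{flop}
The threefold $Y^+$ has a tilting object adapted to $(U,(Z-C)\cup C^+)$. If $C$
is disjoint from $Z$ and there is a section $s$ as in Lemma \ref{key}, then
$Y^+$ has a tilting object adapted to $(U,Z)$.
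\end{proposition}

\begin{proof}
Let $q:\tilde Y\to Y$ and $p:\tilde Y\to Y^+$ be the blowups of $C$ and $C^+$,
with common exceptional divisor $E$. The functor $\Phi=Rp_*Lq^*$ is an
equivalence, see \cite{BO} or \cite[Proposition 11.23]{Hu}. It is the identity
away from $C$, which gives the first statement.

For the second statement, note that $T$ has positive rank by (A2). Some toric
divisor has degree one on $C$, and tensoring by a line bundle preserves
Definition \ref{adapted}. So we may assume that the smallest degree of a line
bundle summand of $T\otimes\OO_C$ is $-1$. Here and below the tensor product
with $\OO_C$ is not derived. Then $H^1(C,T\otimes\OO_C)=0$, and $T$ surjects
onto $\OO_C(-1)$. Put $Q=\cExt^1(T,\OO_Y)$ near $C$. By (A1) and Lemma
\ref{key},
$$
H^1(C,Q\otimes\OO_C(-1))=\Hom^2(T,\OO_C(-1))=0.
$$

We must check (A1) for $\Phi(T)$ near $C^+$. The fibers of $p$ have dimension at
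most one, so $R^1p_*$ commutes with restriction to fibers. The fiber over a
point of $C^+$ is mapped isomorphically to $C$ by $q$, and $\OO(E)$ has degree
$-1$ on it. The two vanishings above therefore give
$$
R^1p_*(q^*T)=0,\qquad R^1p_*(q^*Q\otimes\OO(E))=0.
$$
Since $Lq^*T=q^*T$ near $E$, the first equality says that $\Phi(T)$ is a sheaf
near $C^+$. By Grothendieck duality,
$$
R\cHom(\Phi(T),\OO_{Y^+})=Rp_*\big(Lq^*R\cHom(T,\OO_Y)\otimes\OO(E)\big).
$$
Near $E$ the complex in parentheses lies in degrees $\leq 1$, and its cohomology
sheaf in degree one is $q^*Q\otimes\OO(E)$. The second equality now shows that
$\cExt^k(\Phi(T),\OO_{Y^+})=0$ near $C^+$ for $k\geq 2$. So $\Phi(T)$ has
projective dimension at most one there.
\end{proof}

\section{Existence of tilting objects}\label{sec6}
Movable and strictly movable morphisms were defined in the introduction. We
call a tilting sheaf \emph{faithful} if it has projective dimension at most one
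everywhere and satisfies (A2). Every tilting bundle is faithful.

\begin{proposition}\label{level}
Let $f:X\to B$ be a surjective toric morphism from a smooth projective toric
threefold to a projective toric variety. Suppose that either $\dim B\leq 2$, or
$f$ is birational and $B$ is smooth and has a faithful tilting sheaf. If $f$ is
strictly movable, then $X$ has a faithful tilting sheaf. If $f$ is movable, then
$X$ has a tilting object.
\end{proposition}

\begin{proof}
Theorem \ref{chain} gives a chain $Y_0,\ldots,Y_l=X$ with morphisms
$g_j:Y_j\to B$. If $\dim B>0$, we put $U_j=g_j^{-1}(B-\Gamma)$. If $B$ is a
point, we let $U_j$ be the union of the orbits of dimension at least two in
$Y_0$, which is an open subset of every $Y_j$. In both cases $U_j$ satisfies
\eqref{Ucond} and misses the flopping curves. It is the preimage of $U_{j-1}$ at
a blowup and equals $U_{j-1}$ at a flop.

\emph{The start of the chain.}
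We claim that $Y_0$ has a tilting sheaf $T_0$ adapted to $(U_0,\emptyset)$. If
$Y_0=B$, take the given sheaf. It has depth at least two at closed points. So a
morphism $T_0\to T_0\otimes\omega$ on $U_0$ extends to $Y_0$. It is then zero,
because $\Hom(T_0,T_0\otimes\omega)$ is dual to $\Hom^3(T_0,T_0)$.

If $\dim B\leq 2$, we have a $\PP^d$-bundle $\rho:Y_0\to W$. The base is a point,
a line or a rational surface, so it has a tilting bundle $T_W$ by \cite{HP2}.
After twisting $\OO_\rho(1)$ by a sufficiently ample line bundle from $W$, the
bundle
$$
T_0=\bigoplus_{k=0}^d\rho^*T_W\otimes\OO_\rho(k)
$$
is tilting, by \cite{Or} and Serre vanishing. If $B$ is a point, the complement
of $U_0$ has codimension two, and (A3) follows from Serre duality as before.
Otherwise $U_0$ is a union of fibers of $\rho$. On each of them
$\cHom(T_0,T_0\otimes\omega)$ is a sum of line bundles of negative degree, which
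gives (A3).

\emph{The sections.}
Let $H$ be as in the definition of a (strictly) movable morphism, and put
${\mathcal L}_j=\omega_{Y_j}^{-1}\otimes g_j^*H$. Every ray of $Y_j$ is a ray of
$X$. So an open subset of $Y_j$ with complement of codimension two embeds into
$X$, and each $s\in H^0(X,{\mathcal L}_l)$ induces a section $s_j$ of
${\mathcal L}_j$. The section $s_j$ vanishes on a toric divisor if and only if
$s$ vanishes on the corresponding divisor of $X$, and these two divisors have
the same image in $B$. The bundle ${\mathcal L}_j$ has degree zero on a
flopping curve of the chain.

\emph{The strictly movable case.}
Let $C\subset Y_j$ be a flopping curve of the chain. The sections $s$ for which
$s_j$ vanishes on $C$ form a subspace of codimension at most one. For each toric
divisor that maps to a point, the sections that vanish on it form a subspace of
codimension at least two. A general element of the first subspace therefore
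satisfies the condition of Lemma \ref{key}. By Propositions \ref{blowup} and
\ref{flop}, every $Y_j$ has a tilting object adapted to $(U_j,\emptyset)$. For
$j=l$ it is a faithful tilting sheaf.

\emph{The movable case.}
We may assume that some toric divisor maps to a point, since otherwise $f$ is
strictly movable. Fix one section $s$ that vanishes identically on no such
divisor, and let $S_j$ be the zero set of $s_j$. We show by induction that $Y_j$
has a tilting object adapted to $(U_j,Z_j)$ for some $Z_j$ disjoint from $S_j$,
starting with $Z_0=\emptyset$.

Suppose that $\pi:Y_{j+1}\to Y_j$ is a blowup with exceptional divisor $E$. Then
${\mathcal L}_{j+1}=\pi^*{\mathcal L}_j\otimes\OO(-aE)$ with $a=1$ or $2$. It
follows that $\pi^{-1}S_j=S_{j+1}\cup E$. In particular the center lies in $S_j$
and misses $Z_j$. We apply Proposition \ref{blowup} and put
$Z_{j+1}=\pi^{-1}Z_j$.

Suppose that $Y_{j+1}$ is the flop of $C$. The line bundles ${\mathcal L}_j$ and
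${\mathcal L}_{j+1}$, together with their sections $s_j$ and $s_{j+1}$, have the
same pullback to the common blowup. This pullback is trivial on the exceptional
divisor. So either $C\subset S_j$, or $C$ misses $S_j$ and $C^+$ misses
$S_{j+1}$. In the first case $C$ misses $Z_j$, and the second statement of
Proposition \ref{flop} allows us to take $Z_{j+1}=Z_j$. In the second case we use
the first statement and take $Z_{j+1}=(Z_j-C)\cup C^+$.
\end{proof}

\begin{theorem}\label{main}
Let
$$
X=X_m\stackrel{f_m}\longrightarrow X_{m-1}\longrightarrow\cdots
\longrightarrow X_1\stackrel{f_1}\longrightarrow X_0
$$
be surjective toric morphisms of projective toric varieties, where
$X_1,\ldots,X_m$ are smooth threefolds and $f_2,\ldots,f_m$ are birational.
Suppose that either $\dim X_0\leq 2$, or $f_1$ is birational and $X_0$ is
smooth and has a tilting bundle. Suppose that $f_1,\ldots,f_{m-1}$ are
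strictly movable.
\begin{itemize}
\item If $f_m$ is movable, then $X$ has a tilting object.
\item If $f_m$ is strictly movable, then $X$ has a tilting sheaf of
projective dimension at most one.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Proposition \ref{level} to $f_1,\ldots,f_m$ in turn.
\end{proof}

\begin{corollary}\label{nef}
Let $X$ be a smooth projective toric threefold, and let $f:X\to B$ be a
surjective toric morphism to a projective toric variety of dimension at most
two.
\begin{enumerate}
\item If $|-K_X|$ has no fixed components, then $X$ has a tilting object. This
includes all smooth toric weak Fano threefolds.
\item If $-K_X$ is nef over $B$, then $X$ has a tilting object. If in addition
$\omega_X$ is nontrivial on every toric prime divisor that maps to a point, then
$X$ has a tilting sheaf.
\item If all fibers of $f$ are one-dimensional, then $X$ has a tilting sheaf.
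\end{enumerate}
\end{corollary}

\begin{proof}
In (1) the map to a point is movable, and in (3) the map $f$ is strictly movable.
In (2) the bundle $\omega_X^{-1}\otimes f^*H$ is nef for $H$ sufficiently ample,
because the cone of curves is spanned by finitely many toric curves. It is
therefore globally generated, so $f$ is movable. A nontrivial line bundle on a
divisor cannot be generated by one section, which gives the rest of (2).
\end{proof}

\begin{remark}
Proposition \ref{blowup} does not use the torus action. Hence the tilting
sheaves above yield tilting sheaves on all further blowups in points and smooth
rational curves, toric or not.
\end{remark}

\begin{remark}
Theorem \ref{chain}, with $B$ a point, applies to every smooth projective toric
threefold. What is missing in general is the section in Lemma \ref{key}. When a
divisor that supports torsion of $T$ is a fixed component of the anticanonical
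system, equation \eqref{zero} gives no contradiction. We do not know how to
treat this case.
\end{remark}

\section{Gorenstein toric DM stacks}\label{sec7}
Let ${\bf\Sigma}=(\Sigma,\{v_i\})$ be a stacky fan in a lattice of rank three, and
let $\PP_{\bf\Sigma}$ be its reduced smooth toric Deligne-Mumford stack, see
\cite{BCS,BH}. We assume that the coarse moduli space $\PP_\Sigma$ is projective.
We call $\PP_{\bf\Sigma}$ \emph{Gorenstein} if for every maximal cone there is an
integral linear function that equals one on its three vectors $v_i$. For example,
this holds for any regular lattice triangulation of the boundary of a reflexive
polytope.

\begin{theorem}\label{stack}
Let $\PP_{\bf\Sigma}$ be Gorenstein. Suppose that the anticanonical class of
$\PP_\Sigma$ is nef, or more generally that it is relatively nef for a surjective
toric morphism to a projective toric variety of dimension at most two. Then
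$D^b(\PP_{\bf\Sigma})$ has a tilting object.
\end{theorem}

\begin{proof}
Consider the triangles spanned by the $v_i$ in the maximal cones. Perform star
subdivisions at all their remaining lattice points, one at a time. Each step is a
projective crepant toric divisorial contraction of simplicial toric varieties.
The associated stacks are derived equivalent by \cite[Theorem 4.2]{Ka2}. At the
end every triangle has no lattice points besides its vertices and lies at lattice
distance one from the origin. So we obtain a smooth projective toric threefold
$X$ with $D^b(X)\cong D^b(\PP_{\bf\Sigma})$. Its anticanonical class is the
pullback of that of $\PP_\Sigma$, and Corollary \ref{nef} applies.
\end{proof}

\begin{remark}
The classes of the distinct indecomposable summands of a tilting object form a
basis of the ring $K_0(\PP_{\bf\Sigma})$ described in \cite{BH}. In this basis
the Euler form is the Cartan matrix of a finite-dimensional algebra. In
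particular, all its entries are nonnegative.
\end{remark}

\end{document}
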